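\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfs}{\mathbf s}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Generic ternary diagonal forms]{Small values of generic ternary diagonal forms up to powers of the logarithm}
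\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $k\geq 3$ and $\alpha_2>0$. We study small values of $x_1^k-\alpha_2x_2^k-\alpha_3x_3^k$ for almost all $\alpha_3$. Under the Riemann hypothesis we replace the factor $P^\eps$ in Schindler's bound $P^{k-3+\eps}$ by a power of $\log P$, and we prove a Khintchine-type theorem which is sharp up to a factor $(\log P)^{0.087}$. For $k=3$ it follows that the values at integer points are dense. Without any hypothesis we improve the exponent $k-12/5$ to $k-3+5/(3k+1)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 3$ and $\alpha_2>0$ be fixed, and put
$$f(\bfx)=f_{\alpha_2,\alpha_3}(\bfx):=x_1^k-\alpha_2x_2^k-\alpha_3x_3^k .$$
This note is concerned with the solubility of
\begin{equation}\label{ineq}
|f(\bfx)|<\theta
\end{equation}
in integer vectors with $|\bfx|:=\max_i|x_i|\asymp P$, when $\alpha_3$ is generic. A volume computation predicts about $\theta P^{3-k}$ solutions.

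Schindler \cite{Sch}, extending work of Bourgain \cite{Bou} on $k=2$, proved that for almost all $\alpha_3\in[1/2,1]$ one can take $\theta=P^{k-12/5+\eps}$, and that the Lindel\"of hypothesis allows $\theta=P^{k-3+\eps}$. Ghosh and Kumaraswamy \cite{GK} treated shifted forms, with the same unconditional exponent. A proof of the Riemann hypothesis (RH) by Alp\"oge and Claude has recently been announced, together with a formal verification; see \cite{RH} and \cite[Section 1]{DMVW}. The bound to improve on is therefore $P^{k-3+\eps}$. We have not checked that proof, and we state RH as a hypothesis wherever it is used.

The factor $P^\eps$ hides a basic question. For $k=3$ it leaves open whether $f$ takes arbitrarily small values at all. Write
$$\kappa:=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots$$
for the constant known from the multiplication table problem \cite{Ford}. We prove the following.

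\begin{theorem}\label{thm1}
Assume RH. Let $k\geq3$, $\alpha_2>0$ and $\eps>0$ be fixed.

\noindent
(a) For almost all $\alpha_3\in[1/2,1]$ one has
$$\min_{\bfx\in\Z^3,\ |\bfx|\asymp P}|f(\bfx)|\ll_{\alpha_3} P^{k-3}(\log P)^{1+\kappa+\eps}.$$
(b) Let $\psi$ be a positive non-increasing function with
$$\sum_{q\geq 2}\frac{\psi(q)}{q(\log q)^{\kappa+\eps}}=\infty .$$
Then for almost all $\alpha_3\in[1/2,1]$ the inequality
\begin{equation}\label{khin}
|f(\bfx)|<|\bfx|^{k-3}\psi(|\bfx|)
\end{equation}
has infinitely many solutions $\bfx\in\Z^3$.

In both parts the solutions can be taken with $x_1\asymp x_2\asymp x_3>0$.
\end{theorem}

Part (b) is close to best possible. A vector with $|x_3|\gg|\bfx|\asymp 2^j$ satisfies \eqref{khin} for a set of $\alpha_3$ of measure $O(8^{-j}\psi(|\bfx|))$. So if $\sum\psi(q)/q<\infty$, then for almost all $\alpha_3$ only finitely many such vectors are solutions. For example, $\psi(q)=(\log q)^{-0.913}$ gives infinitely many solutions, and $\psi(q)=(\log q)^{-1-\eps}$ gives finitely many. The natural conjecture is that the divergence of $\sum\psi(q)/q$ suffices in (b). We do not prove this, and we do not claim that the power of $\log P$ in (a) is optimal. For Khintchine-type theorems in which the form moves over a whole $\mathrm{SL}_3(\R)$-orbit, instead of a one-parameter family, see Kleinbock and Skenderi \cite{KS}.

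In degree three we obtain an effective statement of Oppenheim type.

\begin{corollary}\label{cor}
Assume RH, and let $k=3$, $\alpha_2>0$ and $\eps>0$. For almost all $\alpha_3\in[1/2,1]$ the set $f(\Z^3)$ is dense in $\R$, and
$$\min_{\bfx\in\Z^3,\ |\bfx|\leq P,\ x_1x_2x_3\neq0}|f(\bfx)|\ll_{\alpha_3}(\log P)^{-1+\kappa+\eps}.$$
\end{corollary}

Our second theorem uses no information on the zeta function. It replaces Schindler's $k-3+3/5$ by $k-3+1/2$ when $k=3$, and its loss over $k-3$ tends to zero as $k$ grows.

\begin{theorem}\label{thm2}
Let $k\geq3$, $\alpha_2>0$ and $\eps>0$ be fixed. Unconditionally, for almost all $\alpha_3\in[1/2,1]$,
$$\min_{\bfx\in\Z^3,\ |\bfx|\asymp P}|f(\bfx)|\ll_{\alpha_3} P^{k-3+\frac{5}{3k+1}+\eps}.$$
\end{theorem}

Here our solutions have $x_1\asymp x_3\asymp P$, while $x_2$ is of smaller order. In all three results $[1/2,1]$ may be replaced by any compact interval in $(0,\infty)$, with only changes of constants in the proofs.

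As in \cite{Bou,Sch}, the proof of Theorem \ref{thm1} starts from a mean square of a product $F_1F_2$, where $F_1$ is a sum over $(x_1,x_2)$ and $F_2$ is a sum over $x_3$. In \cite{Sch} a factor $P^\eps$ is lost twice, in Huang's bound \cite{Huang} for rational points near a surface and in the pointwise bound for $F_2$. In Section \ref{sec3} we save a power over Huang's bound for the very thin neighbourhood of the surface that occurs here. For this we combine his theorem with the real determinant method of Bombieri and Pila \cite{BP}, which Heath-Brown \cite{HB} applied to points near Fermat curves, and with lattice reduction in the style of Elkies \cite{Elk}. The saving lets us integrate $|F_1|^2$ against short Dirichlet polynomials without loss. In Section \ref{sec4} we majorize $F_2$ by such polynomials, an idea familiar from Soundararajan's work on moments \cite{Sou}. The exponent $\kappa$ results from optimizing the number of prime factors of $x_3$. For Theorem \ref{thm2} we work near the flat point $x_2=0$ of the curve $f=0$, and we use a spacing argument modelled on that of Bombieri and Iwaniec \cite{BI}.

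\medskip
\noindent
{\bf Notation.} Implied constants, including those in $|\bfx|\asymp P$, may depend on $k$, $\alpha_2$, $\eps$ and fixed auxiliary choices. They depend on $\alpha_3$ only where indicated. We abbreviate $\alpha=\alpha_2$ and put $\widehat h(t)=\int h(v)e^{-itv}\dd v$. For a Dirichlet polynomial $C$, we write $\|C\|$ for the $\ell^2$-norm of its coefficients. We use the mean value theorem \cite{MV}: if the real numbers $\lambda_j$ are $\eta$-separated, then
$$\int_{-U}^U\Big|\sum_j a_je^{i\lambda_jt}\Big|^2\dd t\ll(U+\eta^{-1})\sum_j|a_j|^2 .$$

\section{Reduction to a counting problem}\label{sec2}

For $\bfy=(x_1,x_2)$ put $\phi(\bfy)=(x_1^k-\alpha x_2^k)^{1/k}$. We shall take $\bfy$ from the set given by the next proposition, which is unconditional and is proved in Section \ref{sec3}.

\begin{proposition}\label{spaced}
There is a constant $0<\delta<1/2$ with the following property. For all large $P$ there is a set $\calA$ of $\asymp P^2$ pairs of positive integers, all with $x_1,x_2,\phi(\bfy)\asymp P$, such that the numbers
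$$\log(n\phi(\bfy)),\qquad 1\leq n\leq P^\delta,\quad \bfy\in\calA,$$
are at mutual distance at least $P^{-3+\delta}$.
\end{proposition}

Set $F_1(t)=\sum_{\bfy\in\calA}\phi(\bfy)^{-it}$. By the mean value theorem, every Dirichlet polynomial $C(t)=\sum_{n\leq P^\delta}a_nn^{-it}$ satisfies
\begin{equation}\label{twist}
\int_{-U}^U|F_1(t)C(t)|^2\dd t\ll UP^2\|C\|^2\qquad(U\geq P^{3-\delta}).
\end{equation}

We next choose weights for $x_3$. We may assume that $\eps$ is small. Fix an integer $R>2/\eps$ and define
$$L=\log\log P,\qquad \log y=\frac{\log P}{L^2},\qquad \ell=\frac{\log\log y}{R},\qquad J=\Big\lfloor\frac{\ell}{2\log2}\Big\rfloor .$$
For $1\leq i\leq R$ let $\mathcal P_i$ be the set of primes with $e^{(i-1)\ell}<\log p\leq e^{i\ell}$. Then $\ell_i:=\sum_{p\in\mathcal P_i}1/p=\ell+O(1)$. Put
$$B(s)=\prod_{i=1}^R\Big(\sum_{p\in\mathcal P_i}p^{-s}\Big)^J,\qquad
\sum_m c_mm^{-s}=-\frac{\zeta'}{\zeta}(s)\frac{B(s)^2}{B(1)^2}.$$
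The $c_m$ are non-negative. The length of $B$ is at most $y^{JR}\leq P^{1/L}$.

Let $\omega\geq0$ be smooth, supported in $[-1,1]$ and of integral one. Let $w\geq0$ be smooth, compactly supported in $(0,\infty)$, and equal to $1$ on $[c,1/c]$ for a sufficiently small constant $c$. For $1\leq T\leq P^4$ define
$$S(\xi)=\frac1{P\,\sharp\calA}\sum_{\bfy\in\calA}\sum_m c_m\,w\Big(\frac mP\Big)\,T\omega\Big(T\Big(\log\frac{\phi(\bfy)}m-\xi\Big)\Big).$$
Let $S_0(\xi)$ be the same expression with $\sum_mc_m$ replaced by $\int\dd m$.

\begin{lemma}\label{main}
Let $\alpha_3\in[1/2,1]$ and $\xi=k^{-1}\log\alpha_3$. Then $S_0(\xi)\gg1$. If $S(\xi)>0$, then there are positive integers $x_1,x_2,x_3\asymp P$ with $|f(\bfx)|\ll P^k/T$.
\end{lemma}

\begin{proof}
The substitution $m=\phi(\bfy)e^{-\xi-v/T}$ turns the integral over $m$ into $\int m\,w(m/P)\omega(v)\dd v$, which is $\gg P$ by the choice of $w$. A non-zero term of $S(\xi)$ has $m\asymp P$ and $\phi(\bfy)^k=\alpha_3m^k(1+O(1/T))$.
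\end{proof}

Finally put
$$F_2(t)=\sum_mc_m\,w(m/P)m^{-it}-\int w(x/P)x^{-it}\dd x .$$
Then
\begin{equation}\label{fourier}
\big|\widehat S(t)-\widehat{S_0}(t)\big|\ll P^{-3}\,|\widehat\omega(t/T)F_1(t)F_2(t)|.
\end{equation}
It remains to prove Proposition \ref{spaced} and to bound the mean square of $F_1F_2$.

\section{A counting problem}\label{sec3}

Put $u_0=(2\alpha)^{-1/k}$ and
$$g(\bfu)=(1-\alpha u_1^k+\alpha u_2^k)^{1/k}.$$
Let $\calD$ be a sufficiently small closed square centred at $(u_0,u_0)$, and let $j\calD$ be the concentric square which is $j$ times as large. For $\bfz=(q,\bfa,b)=(q,a_1,a_2,b)$ write $\bfu(\bfz)=\bfa/q$. Let $\calZ(Q,\Delta)$ be the set of primitive $\bfz\in\Z^4$ with
$$1\leq q\leq Q,\qquad \bfu(\bfz)\in\calD,\qquad |b/q-g(\bfa/q)|\leq\Delta,$$
which do not lie on the \emph{diagonal} $\{b=q,\ a_1=a_2\}$. Let $N(Q,\Delta)$ be its cardinality. We aim for the following bound.

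\begin{proposition}\label{count}
There is a constant $\delta_0>0$ such that $N(Q,Q^{-32/11})\ll Q^{2-\delta_0}$.
\end{proposition}

We use the case $n=3$ of \cite[Theorem 2]{Huang}, in the following weak form.

\begin{theorem}[Huang]\label{huang}
Let $\varphi$ be smooth with non-vanishing Hessian on an open subset of $\R^2$, let $\mathcal K$ be a compact subset, and let $C>0$. The number of $(q,\bfa,b)\in\Z^4$ with $Q\leq q\leq2Q$, $\bfa/q\in\mathcal K$ and $|b-q\varphi(\bfa/q)|\leq C/q$ is $O(Q^{2+\eps})$.
\end{theorem}

Let $g_2$ and $g_3$ be the quadratic and cubic parts of the Taylor expansion of $g$ at a point $\bfs$. At the centre of $\calD$ write $u_i=u_0(1+t_i)$, $d=t_2-t_1$ and $m=t_1+t_2$. Then
\begin{align*}
g_2&=\tfrac{k-1}8\,d(2m-d),\\
g_3&=\tfrac{k-1}{48}\,d\big((k-2)(3m^2+d^2)-6(k-1)dm+(2k-1)d^2\big).
\end{align*}
Thus $g_2$ is non-degenerate. On the line $2m=d$ we have $g_3=(k-1)(k-2)d^3/64$, so $g_2\nmid g_3$. This is where $k\geq3$ is needed. As $\calD$ is small, the Hessian of $g$ does not vanish on $4\calD$, the map $\nabla g$ is a diffeomorphism there, and the ten polynomials
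\begin{equation}\label{ten}
1,\ t_1,\ t_2,\ t_1^2,\ t_1t_2,\ t_2^2,\ g_3(\bft),\ t_1g_2(\bft),\ t_2g_2(\bft),\ g_2(\bft)^2
\end{equation}
are linearly independent, uniformly for $\bfs\in\calD$.

From now on $Q$ is large and $\Delta\leq Q^{-32/11}$. For $\bfs\in2\calD$ let $n(\bfs)$ count the $\bfz\in\calZ(Q,\Delta)$ with $|\bfu(\bfz)-\bfs|\leq1/Q$. Then
\begin{equation}\label{integral}
N(Q,\Delta)=\frac{Q^2}4\int_{2\calD}n(\bfs)\dd\bfs .
\end{equation}

\begin{lemma}\label{det}
One has $\meas\{\bfs:n(\bfs)>0\}\ll Q^{-1/88}$.
\end{lemma}

\begin{proof}
Cover $\calD$ by $O(r^{-2})$ squares of side $r=Q^{-21/22}$ with centres in $\calD$, and consider one of them, with centre $\bfs_0$. For $\bfz\in\calZ(Q,\Delta)$ with $\bfu(\bfz)$ in this square, write $\bfu(\bfz)=\bfs_0+r\bft$ and
$$\tau=r^{-2}\big(b/q-g(\bfs_0)-r\nabla g(\bfs_0)\cdot\bft\big)=g_2(\bft)+rg_3(\bft)+O(r^2+\Delta r^{-2}).$$
The ten functions
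\begin{equation}\label{ten2}
1,\ t_1,\ t_2,\ t_1^2,\ t_1t_2,\ t_2^2,\ (\tau-g_2(\bft))/r,\ t_1\tau,\ t_2\tau,\ \tau^2
\end{equation}
form a basis for the polynomials of degree at most two in $a_1/q$, $a_2/q$, $b/q$. The matrix expressing the monomials in this basis has determinant $\pm r^{21}$. At our points the functions \eqref{ten2} differ from \eqref{ten} by $O(r+\Delta r^{-3})=O(Q^{-1/22})$, so they are bounded.

For any ten of our points $\bfz$, the determinant of their quadratic monomials is therefore an integer of size $O(Q^{20}r^{21})=O(Q^{-1/22})$. Hence it vanishes, and some non-trivial linear combination of \eqref{ten2} vanishes at all our points. It follows that there is a polynomial $p(\bft)$ of degree at most four, whose largest coefficient is $\asymp1$, with $p(\bft)\ll Q^{-1/22}$ at all of them. The same bound holds within distance $1/(Qr)=Q^{-1/22}$ of these $\bft$. For such a polynomial the set $\{|\bft|\leq2:|p(\bft)|\leq\eta\}$ has measure $O(\eta^{1/4})$, by the Remez inequality in several variables \cite{BG}. Each square thus contributes $O(r^2Q^{-1/88})$.
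\end{proof}

To deal with large values of $n(\bfs)$ we introduce the linear forms
\begin{gather*}
M_0=q/Q,\qquad M_1=a_1-s_1q,\qquad M_2=a_2-s_2q,\\
M_3=Q\big(b-qg(\bfs)-\nabla g(\bfs)\cdot(\bfa-q\bfs)\big),
\end{gather*}
which have determinant one. Let $\lambda_1\leq\dots\leq\lambda_4$ be the successive minima of $\Z^4$ for the norm $\max_i|M_i|$. By Taylor's theorem, the points counted by $n(\bfs)$ have norm $O(1)$. We use Minkowski's second theorem and Mahler's transference theorem freely \cite{Cas}.

\begin{lemma}\label{minima}
For $V\geq1$, the set of $\bfs\in2\calD$ with $\lambda_1\leq1/V$ or $\lambda_4\geq V$ has measure $O(Q^\eps V^{-2})$.
\end{lemma}

\begin{proof}
We may take $V$ large. A non-zero $\bfz$ of norm at most $1/V$ has $q\neq0$, say $1\leq q\leq Q$. Then $|\bfa/q-\bfs|\leq1/(qV)$, so $\bfa/q\in3\calD$, and Taylor's theorem gives $|b-qg(\bfa/q)|\ll1/q$. By Theorem \ref{huang} there are $O(Q_1^{2+\eps})$ such vectors with $Q_1\leq q\leq2Q_1$. Each accounts for a set of $\bfs$ of measure $O((Q_1V)^{-2})$. Now sum over dyadic $Q_1\leq Q$.

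If $\lambda_4\geq V$, then by transference there is a non-zero integral linear form $m_0q+\bfm\cdot\bfa-hb$ which equals $\sum_i\gamma_iM_i$ with all $\gamma_i\ll1/V$. Comparing coefficients, and evaluating at $(1,\bfs,g(\bfs))$, we obtain
$$h\ll Q/V,\qquad |\bfm-h\nabla g(\bfs)|\ll1/V,\qquad m_0+\bfm\cdot\bfs-hg(\bfs)\ll1/(QV).$$
In particular $h\neq0$, say $h\geq1$. There is $\bfs'\in3\calD$ with $\nabla g(\bfs')=\bfm/h$, and $|\bfs'-\bfs|\ll1/(hV)$. The Legendre transform $g^*$ of $g$ has non-vanishing Hessian, and
$$g^*(\bfm/h)=\bfs'\cdot\bfm/h-g(\bfs')=\bfs\cdot\bfm/h-g(\bfs)+O((hV)^{-2}).$$
Hence $m_0+hg^*(\bfm/h)\ll1/h$. We conclude as before, applying Theorem \ref{huang} to $g^*$.
\end{proof}

\begin{lemma}\label{lines}
There is a constant $A_0$ such that for $\Delta\leq Q^{-A_0}$ no $k+1$ points of $\calZ(Q,\Delta)$ lie on a projective line.
\end{lemma}

\begin{proof}
Put $(e_0,\dots,e_3)=(1,-\alpha,\alpha,-1)$ and $G(\bfz)=\sum_ie_iz_i^k$. Suppose that there are $k+1$ such points, and normalize them to have first coordinate $1$. They take the form $\bfp+\tau\bfv$, where $\bfp$ is one of them and $v_0=0$. The coordinates of $\bfp$ and $\bfv$ and the $k+1$ values of $\tau$ can be taken to be rationals of height $Q^{O(1)}$.

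The polynomial $G(\bfp+\tau\bfv)$ is $O(\Delta)$ at these $k+1$ values, so its coefficients are $O(\Delta Q^{O(1)})$. With $r_i=v_i/p_i$ this gives
$$\sum_ie_ip_i^kr_i^j\ll\Delta Q^{O(1)}\qquad(0\leq j\leq3).$$
Distinct $r_i$ differ by at least $Q^{-O(1)}$. By Vandermonde's determinant, the sum of $e_ip_i^k$ over each class of indices with equal $r_i$ is $O(\Delta Q^{O(1)})$. The numbers $e_ip_i^k$ are close to $1,-\frac12,\frac12,-1$, and the $r_i$ are not all equal, since $r_0=0$ and $\bfv\neq0$. So the classes are $\{0,3\}$ and $\{1,2\}$. For large $A_0$, rationality now forces $p_3=1$ and $p_1=p_2$. But $\bfp$ is not on the diagonal.
\end{proof}

\begin{lemma}\label{rec}
There is a constant $C$ such that, for $1\leq V\leq Q^{1/1000}$,
$$N(Q,\Delta)\ll\frac{Q^{2+\eps}}V+\sum_KK\,N\big(CQ\sqrt{V/K},\Delta\big),$$
where $K$ runs over powers of two with $Q^{1/176}\ll K\ll Q$. If $\Delta\leq Q^{-A_0}$, the sum may be omitted.
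\end{lemma}

\begin{proof}
By Lemma \ref{det}, the $\bfs$ with $n(\bfs)\leq Q^{1/176}$ contribute $O(Q^{2-1/176})$ to \eqref{integral}. We group the others according to $K\leq n(\bfs)<2K$.

Suppose that the points counted by $n(\bfs)$ span a space of dimension at least three. Then $\lambda_3\ll1$, so $n(\bfs)\ll(\lambda_1\lambda_2\lambda_3)^{-1}\ll\lambda_4$. By Lemma \ref{minima} these $\bfs$ contribute $O(Q^{2+\eps}/K)$.

Otherwise the points lie on a projective line. By Lemma \ref{lines} this cannot happen when $\Delta\leq Q^{-A_0}$. The map $\bfu$ is injective on the line, since $2\Delta<Q^{-2}$. Distinct fractions with denominators at most $Q$ are $Q^{-2}$-separated, so $K\ll Q$. The real points of the line which are off the diagonal and satisfy
$$\bfu\in\calD,\qquad|\bfu-\bfs|\leq1/Q,\qquad|b/q-g(\bfu)|\leq\Delta$$
are described by polynomial conditions of bounded degree. They therefore form $O(1)$ intervals, one of which contains $\gg K$ of our points. Let $\mathcal T$ be the triangle in $\R^4$ with vertex $0$ formed by the vectors with $0\leq q\leq Q$ lying over the segment between the outermost of these points.

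We measure in the coordinates $M_i$. Let $\mu_1\leq\mu_2$ be the successive minima of the integer lattice in the plane of $\mathcal T$, so that $\mu_1\geq\lambda_1$. The triangle contains $\gg K$ pairwise non-proportional lattice points, so its area is $\gg K\mu_1\mu_2$. Its diameter is $O(1)$, so its inradius is also $\gg K\mu_1\mu_2$. The covering radius of the lattice is $O(\mu_2)$. For a suitable constant $C$, the dilate $C(K\lambda_1)^{-1}\mathcal T$ therefore contains a non-zero lattice point. We obtain
$$\bfz\in\calZ\big(CQ/(K\lambda_1),\Delta\big)\quad\text{with}\quad|\bfu(\bfz)-\bfs|\leq1/Q .$$
So either $\lambda_1\leq(KV)^{-1/2}$, or $\bfs$ is within $1/Q$ of $\bfu(\bfz)$ for some $\bfz\in\calZ(CQ\sqrt{V/K},\Delta)$. By Lemma \ref{minima}, the measure of these $\bfs$ is
$$\ll Q^\eps(KV)^{-1}+Q^{-2}N\big(CQ\sqrt{V/K},\Delta\big).$$
We multiply by $Q^2K$ and sum over $K$.
\end{proof}

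\begin{proof}[Proof of Proposition \ref{count}]
Call $A\geq32/11$ \emph{admissible} if $N(Q,Q^{-A})\ll Q^{2-\delta'}$ for some $\delta'>0$. By Lemma \ref{rec} every large $A$ is admissible. It suffices to show that $A$ is admissible whenever $1.002A$ is.

Let $\delta'$ be the saving for $1.002A$. We apply Lemma \ref{rec} with $\Delta=Q^{-A}$ and $V=Q^{\min(\delta'/4,1/1000)}$. The numbers $Q'=CQ\sqrt{V/K}$ satisfy
$$Q^{1/2}\ll Q'\ll Q^{1+1/2000-1/352},$$
so $Q'^{\,1.002}\leq Q$ and $\Delta\leq Q'^{\,-1.002A}$. Each term of the sum is thus
$$\ll KQ'^{\,2-\delta'}\ll VQ^{2-\delta'/2}\leq Q^{2-\delta'/4},$$
and $A$ is admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spaced}]
Consider the $\asymp P^2$ primitive pairs $\bfy$ with $P\leq x_1\leq2P$ and $x_2/x_1$ in a fixed, sufficiently short interval around $u_0$. Call $\bfy$ \emph{bad} if
$$|\log(n\phi(\bfy))-\log(n'\phi(\bfy'))|<P^{-3+\delta}$$
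for some such pair $\bfy'$ and some $n,n'\leq P^\delta$ with $(n,\bfy)\neq(n',\bfy')$. We may assume that $n$ and $n'$ are coprime. Then $\bfz=(nx_1,nx_2,n'x_2',n'x_1')$ is primitive, lies off the diagonal, and determines $\bfy$. The ratio $n'x_1'/(nx_1)$ is close to $1$, so $\bfu(\bfz)\in\calD$. Hence $\bfz\in\calZ(2P^{1+\delta},O(P^{-3+\delta}))$. For small $\delta$, Proposition \ref{count} shows that there are $O(P^{(1+\delta)(2-\delta_0)})=o(P^2)$ bad pairs. Let $\calA$ consist of the others.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

In this section we assume RH and write the non-trivial zeros as $\frac12+i\gamma$. Put $Y=e^2y^{JR}$ and
$$C_1(u)=B(\tfrac12+iu),\qquad \Pi(u)=\sum_{p\leq Y}\frac{\log p}{p^{1/2+iu}},\qquad C_2(u)=\frac{C_1(u)\Pi(u)}{\log P}.$$
For $j\in\Z$ let
$$W_j(t)=\int_j^{j+1}\big(|C_1(t+v)|^2+|C_2(t+v)|^2\big)\dd v .$$

\begin{lemma}\label{major}
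For all real $t$,
$$F_2(t)\ll\frac{P^{1/2}\log(P+|t|)}{B(1)^2}\sum_{j\in\Z}\frac{W_j(t)}{(1+|j|)^{3/2}}+\frac{P^{1/2}Y}{1+t^2}+P^{-1/3}\log(2+|t|).$$
\end{lemma}

\begin{proof}
Let $\widetilde w$ be the Mellin transform of $w$. The sum in $F_2(t)$ equals
$$\frac{-1}{2\pi i}\int_{(2)}\frac{\zeta'}\zeta(s)\frac{B(s)^2}{B(1)^2}\,\widetilde w(s-it)P^{s-it}\dd s .$$
We move the contour to $\Re s=-1/2$, where $B(s)=P^{o(1)}$. The pole at $s=1$ gives the integral in $F_2(t)$. The function
$$h(u)=\frac{\sin^2u}{u^2}+\frac{\sin^2(u-1)}{(u-1)^2}$$
is $\asymp(1+u^2)^{-1}$ on $\R$, and $\widehat h$ is supported in $[-2,2]$. With $\mathcal G(z)=C_1(z)C_1(-z)h(z-t)$, which is non-negative on $\R$, we obtain
$$F_2(t)\ll P^{1/2}B(1)^{-2}\sum_\gamma\mathcal G(\gamma)+P^{-1/3}\log(2+|t|).$$

The function $\mathcal G$ is entire and is $O((1+|z|)^{-2})$ in $|\Im z|\leq1$ for fixed $P$ and $t$. So the Guinand--Weil explicit formula \cite[Lemma 1]{GG} applies, and gives
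\begin{align*}
\sum_\gamma\mathcal G(\gamma)={}&\mathcal G(\tfrac i2)+\mathcal G(-\tfrac i2)+\frac1{2\pi}\int\mathcal G(u)\Big(\Re\frac{\Gamma'}\Gamma\Big(\frac14+\frac{iu}2\Big)-\log\pi\Big)\dd u\\
&-\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\int\mathcal G(u)(n^{iu}+n^{-iu})\dd u .
\end{align*}
The first two terms are $O(B(0)B(1)/(1+t^2))$, and $B(0)\leq Y$. The terms with $n>Y$ vanish, because of the support of $\widehat h$ and the length of $B$. The rest is
$$\ll\int|C_1(u)|^2h(u-t)\big(\log(2+|u|)+\log Y+|\Pi(u)|\big)\dd u,$$
where $\log Y$ accounts for the higher prime powers. We finish by using $|\Pi|\leq\log P+|\Pi|^2/\log P$ and $\log(2+|t+v|)\ll\log(P+|t|)\log(2+|v|)$.
\end{proof}

For a Dirichlet polynomial $C$, write $C^v$ for the polynomial $t\mapsto C(t+v)$.

\begin{lemma}\label{moment}
For $C\in\{C_1,C_2\}$, and uniformly in $j$,
$$\int_j^{j+1}\!\!\int_j^{j+1}\|C^vC^{v'}\|^2\dd v\dd v'\ll B(1)^4(\log P)^{-2+\kappa+\eps}.$$
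\end{lemma}

\begin{proof}
The polynomial $C_1^vC_1^{v'}$ is supported on integers with exactly $2JR$ prime factors. An integer with $2JR+2$ prime factors can be written as $npp'$ in at most $(2JR+2)^2$ ways. By Cauchy--Schwarz,
$$\|C_2^vC_2^{v'}\|\leq(2JR+2)\frac{\|\Pi\|^2}{(\log P)^2}\|C_1^vC_1^{v'}\|\ll\|C_1^vC_1^{v'}\|,$$
since $JR\leq L$ and $\|\Pi\|\ll\log Y\ll(\log P)/L$. So we may take $C=C_1$.

Put $D_i(t)=\sum_{p\in\mathcal P_i}p^{-1/2-it}$ and $\sigma_i=|\sum_{p\in\mathcal P_i}p^{-1-i(v-v')}|$. The sets $\mathcal P_i$ are disjoint, so
$$\|C_1^vC_1^{v'}\|^2=\prod_i\|(D_i^vD_i^{v'})^J\|^2 .$$
We have
$$(D_i^vD_i^{v'})^J=\binom{2J}J^{-1}\int_0^1\big(D_i^v+e^{2\pi ix}D_i^{v'}\big)^{2J}e^{-2\pi iJx}\dd x,$$
and the polynomial in brackets has squared norm at most $2\ell_i+2\sigma_i$. Any polynomial $D$ supported on primes satisfies $\|D^n\|^2\leq n!\|D\|^{2n}$. Since $\binom{2J}J\geq4^J/(2J+1)$, it follows that
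$$\|(D_i^vD_i^{v'})^J\|^2\leq(2J+1)^2\,\frac{(2J)!\,\ell_i^{2J}}{4^J}\Big(1+\frac{\sigma_i}{\ell_i}\Big)^{2J}.$$

Let $\tau=|v-v'|\leq1$. If $e^{(i-1)\ell}\tau\geq1$, then the prime number theorem and partial summation give $\sigma_i\ll1$, so the last factor is $O(1)$. There are at most $\min(R,1+\ell^{-1}\log(1/\tau))$ other indices $i$, and for these the last factor is at most $4^J\leq e^\ell$. Therefore
$$\prod_i(1+\sigma_i/\ell_i)^{2J}\ll\min(e^{R\ell},e^\ell/\tau),$$
and the integral of this over $v$ and $v'$ is $O(Le^\ell)$.

Finally $B(1)^4=\prod_i\ell_i^{4J}$, and by Stirling's formula
$$\frac{(2J)!}{4^J\ell_i^{2J}}\ll L\Big(\frac J{e\ell_i}\Big)^{2J}\ll L\,(2e\log2)^{-\ell/\log2}=Le^{-(2-\kappa)\ell}.$$
As $e^{R\ell}=(\log P)/L^2$, the double integral is $\ll B(1)^4L^{O(1)}(\log P)^{-2+\kappa+1/R}$.
\end{proof}

\begin{proposition}\label{mean}
For $1\leq T\leq P^4$ one has
$$\int_\R\Big(1+\frac{|t|}T\Big)^{-4}|F_1(t)F_2(t)|^2\dd t\ll(T+P^{3-\delta})P^3(\log P)^{\kappa+\eps}.$$
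\end{proposition}

\begin{proof}
Let $U\geq P^{3-\delta}$. The polynomials $C^vC^{v'}$ in Lemma \ref{moment} have length at most $Y^4\leq P^\delta$. We expand the square of the integral over $v$ and apply \eqref{twist} and Lemma \ref{moment}. This gives
$$\int_{-U}^U|F_1(t)|^2W_j(t)^2\dd t\ll UP^2B(1)^4(\log P)^{-2+\kappa+\eps}.$$
Now use Lemma \ref{major} and Minkowski's inequality. The second term in that lemma contributes $O(P^5Y^2)$, and the third contributes $O(UP^2(\log U)^2)$. Hence
$$\int_{-U}^U|F_1F_2|^2\dd t\ll UP^3(\log P)^{\kappa+\eps}\Big(\frac{\log U}{\log P}\Big)^2 .$$
The proposition follows on summing over $U=2^i(T+P^{3-\delta})$, $i\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(a)]
Take $T=P^3(\log P)^{-1-\kappa-2\eps}$. By \eqref{fourier}, Plancherel's theorem and Proposition \ref{mean},
$$\int|S-S_0|^2\dd\xi\ll(\log P)^{-1-\eps}.$$
By Lemma \ref{main}, the inequality $|f(\bfx)|\ll P^k/T$ has a solution with all $x_i\asymp P$, except for $\alpha_3$ in a set of measure $O((\log P)^{-1-\eps})$. We apply the Borel--Cantelli lemma with $P=2^j$, and rename $\eps$.
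\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(b)]
Let $C$ be a large constant, and put
$$\psi_j=\min(1,\psi(C2^j)),\qquad \pi_j=\psi_j\,j^{-\kappa-\eps}.$$
By monotonicity $\sum\pi_j=\infty$. This stays true if we keep only large $j$ with $\psi_j\geq j^{-2}$, as we now do. Let $S^{(j)}$ and $S_0^{(j)}$ be the functions of Section \ref{sec2} for $P=2^j$ and $T=T_j=C'8^j/\psi_j$. For a large constant $C'$, Lemma \ref{main} shows that $S^{(j)}(\xi)>0$ yields a solution of \eqref{khin} with all $x_i\asymp2^j$.

Put $E_j=S^{(j)}-S_0^{(j)}$, and let $j\leq l$. We use Plancherel's theorem, \eqref{fourier}, and the bound $\widehat\omega(t/T_j)\widehat\omega(t/T_l)\ll(1+|t|/T_j)^{-4}$. Then Cauchy--Schwarz and Proposition \ref{mean}, applied at both scales with $T=T_j$, give
$$\Big|\int E_jE_l\dd\xi\Big|\ll\Big(\frac{j^{\kappa+\eps}}{\psi_j}\Big)^{1/2}\Big(\Big(\frac{8^{j-l}}{\psi_j}+2^{-\delta l}\Big)l^{\kappa+\eps}\Big)^{1/2}\ll\pi_j^{-1}2^{-\delta(l-j)/3}.$$
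So for any finite set $\mathcal J$ of indices,
$$\int\Big|\sum_{j\in\mathcal J}\pi_jE_j\Big|^2\dd\xi\ll\sum_{l\in\mathcal J}\pi_l .$$
If $S^{(j)}(\xi)=0$ for all $j\in\mathcal J$, then $-\sum\pi_jE_j(\xi)\gg\sum\pi_j$ by Lemma \ref{main}. Hence
\begin{equation}\label{exc}
\meas\{\alpha_3\in[1/2,1]:S^{(j)}(\xi)=0\text{ for all }j\in\mathcal J\}\ll\Big(\sum_{j\in\mathcal J}\pi_j\Big)^{-1}.
\end{equation}
Letting $\mathcal J$ exhaust the indices $j\geq j_0$, for each $j_0$, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply \eqref{exc} with $\psi(q)=(\log q)^{-1+\kappa+2\eps}$ and $\mathcal J=\{j:2^i\leq j<2^{i+1}\}$. The exceptional set has measure $O(2^{-i\eps})$, so almost every $\alpha_3$ avoids it for all large $i$. Given $P$, take the largest $i$ for which the resulting solution is certain to have $|\bfx|\leq P$. Then $2^i\asymp\log P$, and the bound follows on renaming $\eps$. Apart from countably many $\alpha_3$, these values $f(\bfx)$ are non-zero. The numbers $f(n\bfx)=n^3f(\bfx)$, $n\in\Z$, come within $O(|f(\bfx)|^{1/3})$ of any fixed real number. This proves density.
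\end{proof}

\section{A bound without the Riemann hypothesis}

We now prove Theorem \ref{thm2}. From the previous sections we keep only the functions $w$ and $\omega$. Put
$$X=P^{\frac{3k-4}{3k+1}},\qquad D=P^{\frac{k+2}{3k+1}},\qquad H=XDP^{-\eps},\qquad \eta=(X/P)^k,$$
with $\eps$ small. Then $\eta=D/P^2$, $D\leq X$, $XD^3=P^2$ and $\eta\leq1/H$.

Let $\mathcal F$ be the set of pairs $(a,q)$ with $a\in[P,2P]$ prime, $q\in[P/2,3P]$ an integer, and $a\nmid q$. For $\xi=\log\alpha_3$ put
$$v_{a,q}(\xi)=(a/X)^k\big(k\log(a/q)-\xi\big).$$
Define
$$h_1(v)=\sum_nw(n/X)\,H\omega\big(H(v-\alpha(n/X)^k)\big).$$
Let $h_0$ be the corresponding integral over $n$, and let $h=h_1-h_0$. These functions are supported in a fixed compact set. If $h_1(v_{a,q}(\xi))>0$, then for some $n\asymp X$,
$$\alpha_3(q/a)^k=\exp\big(-\alpha(n/a)^k+O(\eta/H)\big)=1-\alpha(n/a)^k+O(\eta/H).$$
This gives
$$f(a,n,q)\ll P^k\eta/H=P^{k-3+\frac5{3k+1}+\eps}.$$
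By the Borel--Cantelli lemma with $P=2^j$, it suffices to show that $\sum_{\mathcal F}h_1(v_{a,q}(\xi))>0$ outside a set of $\alpha_3$ of measure $O(P^{-\eps/3})$.

\begin{lemma}\label{main2}
Outside a set of $\alpha_3\in[1/2,1]$ of measure $O((\log P)/D)$, one has
$$\sum_{\mathcal F}h_0(v_{a,q}(\xi))\gg XD/\log P .$$
\end{lemma}

\begin{proof}
Put $\beta=\alpha_3^{-1/k}$ and $I=[D/P,2D/P]$. If $\{a\beta\}\in I$ and $q=\lfloor a\beta\rfloor$, then $v_{a,q}(\xi)\asymp1$, so $h_0(v_{a,q}(\xi))\gg X$. Also $a\nmid q$, unless $\beta$ is within $1/P$ of an integer. For distinct primes $a,a'\in[P,2P]$, Parseval's identity shows that the set of $\beta$ modulo one with $\{a\beta\},\{a'\beta\}\in I$ has measure $|I|^2+O(P^{-2})$. Hence the number of primes $a$ with $\{a\beta\}\in I$ has mean $\asymp D/\log P$ and variance $O(D/\log P)$. Now apply Chebyshev's inequality.
\end{proof}

Let $\mathcal M$ be the set of quadruples $(a,q,a',q')\in\mathcal F^2$ for which $d=aq'-a'q$ satisfies $0<|d|\ll D$. They have $a\neq a'$. To each of them we attach
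$$\lambda=(a/a')^k,\qquad u=k(a/X)^k\log\frac{aq'}{a'q}.$$

\begin{lemma}\label{spacing}
The number $\mathcal N$ of pairs of elements of $\mathcal M$ with $|\lambda_1-\lambda_2|\leq1/H$ and $|u_1-u_2|\leq1/H$ satisfies
$$\mathcal N\ll P^4D^2H^{-2}+P^2D^2\log P .$$
\end{lemma}

\begin{proof}
Write $\bfv_i=(a_i,a_i')$ and $\bfw_i=(q_i,q_i')$, so that $\bfv_i$ is primitive and $d_i=\det(\bfv_i,\bfw_i)$. Put $\Sigma=\det(\bfv_1,\bfv_2)$. Since $u=k\lambda^{1/k}X^{-k}da^{k-1}/q+O(\eta)$, the two conditions imply
\begin{equation}\label{cond}
\Sigma\ll\frac{P^2}H,\qquad \frac{d_1a_1^{k-1}}{q_1}-\frac{d_2a_2^{k-1}}{q_2}\ll\frac{P^{k-2}D}H .
\end{equation}
As $D/H=o(1)$, we have in particular $d_2\ll|d_1|$. Let $K$ be a large constant.

Suppose first that $|\Sigma|\leq KD$. By symmetry we may assume that $\gcd(q_2,q_2')\leq e:=\gcd(q_1,q_1')$. For given $e$ there are $O(P^2/e^2)$ choices for $\bfw_1$, then $O(D/e)$ for $d_1$, and then $O(e)$ for $\bfv_1$. There are $O(D)$ choices for $\Sigma$, and each leaves $O(1)$ for $\bfv_2$. By \eqref{cond}, the fraction $q_2'/q_2=(a_2'+d_2/q_2)/a_2$ is now confined to an interval of length $o(P^{-2})$. This leaves $O(e)$ choices for $\bfw_2$. Summing over $e$ gives $O(P^2D^2\log P)$.

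Now suppose that $|\Sigma|>KD$. There is a reduced residue $\rho$ modulo $\Sigma$ with $\bfv_2\equiv\rho\bfv_1\pmod\Sigma$. By Cramer's rule there are integers $\Delta_1,\Delta_2$ with
$$\Sigma\bfw_1=\Delta_1\bfv_1+d_1\bfv_2,\qquad \Sigma\bfw_2=\Delta_2\bfv_2-d_2\bfv_1 .$$
They satisfy $|\Delta_i|\asymp|\Sigma|$, as well as $\Delta_1\equiv-d_1\rho$ and $\Delta_2\rho\equiv d_2\pmod\Sigma$. So $\Sigma,\rho,d_1,d_2$ leave $O(1)$ choices for $\Delta_1,\Delta_2$. Fix all of these. With $z=a_2/a_1\in[1/2,2]$, condition \eqref{cond} reads
$$\frac{d_2}{d_1}\,z^{k-1}\,\frac{\Delta_1+d_1z}{\Delta_2z-d_2}=1+O\Big(\frac D{H|d_1|}\Big).$$
The logarithmic derivative of the left side is $(k-2)/z+O(1/K)\gg1$. Hence $z$ lies in an interval of length $O(D/(H|d_1|))$.

The vectors $(a_1,a_2)$ and $(a_1',a_2')$ form a basis of the lattice $\{(b_1,b_2):b_2\equiv\rho b_1\pmod\Sigma\}$. Thus different choices of $(a_1,a_2)$ have slopes which differ by $\gg|\Sigma|/P^2$, and each of them leaves $O(1)$ choices for $(a_1',a_2')$. The vectors $\bfw_1,\bfw_2$ are then determined. The total is
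$$\ll\sum_{0<|\Sigma|\ll P^2/H}|\Sigma|\sum_{0<|d_1|\ll D}|d_1|\Big(1+\frac{DP^2}{H|d_1\Sigma|}\Big)\ll\frac{P^4D^2}{H^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $\widehat h(t)=\widehat\omega(t/H)\Theta(t)$, where
$$\Theta(t)=\sum_nw(n/X)e^{-it\alpha(n/X)^k}-\int w(x/X)e^{-it\alpha(x/X)^k}\dd x .$$
Poisson summation gives $\Theta(t)\ll1$ when $|t|/X$ is smaller than a suitable constant. Together with the mean value theorem this shows that
\begin{equation}\label{theta}
\int_{-U}^U|\Theta(t)|^2\dd t\ll UX\qquad\text{for all }U>0 .
\end{equation}
In particular $\int h^2\ll HX$.

Put $E(\xi)=\sum_{\mathcal F}h(v_{a,q}(\xi))$ and $\mathcal R(\lambda,u)=\int h(\lambda v+u)h(v)\dd v$. We expand $\int E^2$ and substitute $v=v_{a',q'}(\xi)$, so that $v_{a,q}(\xi)=\lambda v+u$. Only terms with $d\ll D$ survive, and $d=0$ forces $(a,q)=(a',q')$. Hence
$$\int E^2\dd\xi\ll\eta P^2HX+\eta\sum_{\mathcal M}|\mathcal R(\lambda,u)| .$$

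For $i,j\in\{0,1\}$ one has $\partial_\lambda^i\partial_u^j\mathcal R=\int h^{(i+j)}(\lambda v+u)v^ih(v)\dd v$. By Plancherel's theorem in $u$, and then by \eqref{theta},
$$\int_{\lambda\asymp1}\int_\R|\partial_\lambda^i\partial_u^j\mathcal R|^2\dd u\dd\lambda\ll H^{2i+2j}\int_\R|\widehat{v^ih}(t)|^2\int_{\lambda\asymp1}|\Theta(t/\lambda)|^2\dd\lambda\dd t\ll H^{2i+2j+1}X^2 .$$
Divide the strip $\lambda\asymp1$ into squares of side $1/H$. On each square,
$$\sup|\mathcal R|^2\ll\sum_{i,j\in\{0,1\}}H^{2-2i-2j}\iint|\partial_\lambda^i\partial_u^j\mathcal R|^2,$$
so these suprema add up to $O(H^3X^2)$. Cauchy--Schwarz gives $\sum_{\mathcal M}|\mathcal R|\ll H^{3/2}X\mathcal N^{1/2}$. By Lemma \ref{spacing},
$$\frac1{X^2D^2}\int E^2\dd\xi\ll\frac H{XD}+\frac{H^{1/2}}X+\frac{H^{3/2}\log P}{PX}\ll P^{-\eps/2},$$
where we used $D\leq X$ and $XD^3=P^2$. By Lemma \ref{main2} and Chebyshev's inequality, $\sum_{\mathcal F}h_1(v_{a,q}(\xi))>0$ outside a set of measure $O(P^{-\eps/2}(\log P)^2)$, as required.
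\end{proof}

\end{document}
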